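\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vv}{\underline{v}}
\newcommand{\ww}{\underline{w}}
\newcommand{\uu}{\underline{u}}
\newcommand{\qq}{\underline{q}}
\newcommand{\ee}{\underline{e}}
\newcommand{\ut}{\underline{t}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\one}{\underline{1}}

\begin{document}

\title{\textbf{Embedded Poincar\'e series by a dimension count}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---}
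Finitely many valuations on an irreducible analytic germ define a filtration on its local ring, and hence on the local ring of any hypersurface in it. Lemahieu proved that the two Poincar\'e series differ by one binomial factor. We deduce this theorem from the fact that an endomorphism of a finite-dimensional vector space has kernel and cokernel of the same dimension. The same count shortens the proof of her criterion for the embedded filtration to agree with the Newton filtration.}\par}

\bigskip
\begin{center}
\textsc{0. Introduction}
\end{center}

Poincar\'e series of multi-index filtrations go back to Campillo, Delgado and Kiyek \cite{CDK}. For a plane curve with several branches the series is the Alexander polynomial of the link \cite{CDG}; see \cite{survey} for a survey. Lemahieu \cite{L} filtered the local ring of a subspace $V\subset X$ by the images of ideals defined by valuations on $X$. Her main result \cite[Theorem 1]{L} says that, for $V=\{h=0\}$, the series of $V$ is the series of $X$ multiplied by $1-\ut^{\qq}$, where $\qq$ is the vector of values of $h$. Her results on plane curves and on nondegenerate singularities rest on this formula, and Sigur\dh sson \cite{S} applied it to suspension singularities.

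The proof in \cite{L} writes each coefficient as an alternating sum over the subsets of the set of valuations, groups the terms in pairs, and computes the kernel of a map between subquotients for each pair. Campillo and Lemahieu \cite[Section 3]{CL} gave a second proof, with three complexes and a long exact homology sequence. It also covers a homologically defined series for valuations with arbitrary centres, which we do not treat. Hamm \cite{H} studied the induced Newton filtration on complete intersections.

Here we let $h$ act on a single finite-dimensional quotient of the ambient local ring. The kernel and the cokernel can be read off from the definitions, and the theorem follows from the equality of their dimensions. The device is classical: for powers of a primary ideal it is the first step in Samuel's theory of superficial elements \cite[Ch.~VIII, \S 8]{ZS}. Our contribution is the observation that it gives the multi-index formula directly, with no expansion of coefficients and no comparison of exact sequences.

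Section 1 contains the definitions and the complete proof of the main theorem. The other two sections are complements. In Section 2 the same count replaces the construction of bases in \cite[Lemma 3]{L}, which gives a short proof of the bi-stellar criterion \cite[Proposition 4]{L}. In Section 3 we include, for completeness, the variant of the formula in which only one valuation has to be centred at the maximal ideal.

\bigskip
\begin{center}
\textsc{1. Poincar\'e series associated to a principal ideal}
\end{center}

Throughout, $(X,o)$ is an irreducible complex analytic germ, $\OO$ is its local ring and $\mm$ is the maximal ideal. Dimensions are taken over $\C$. We order $\Z^r$ componentwise, denote its standard basis by $\ee_1,\ldots,\ee_r$, and put $\one=(1,\ldots,1)$ and $\ut^{\vv}=t_1^{v_1}\cdots t_r^{v_r}$.

Let $\unu=(\nu_1,\ldots,\nu_r)$ be discrete valuations of the fraction field $\C(X)$ of $\OO$ that are centred at $\mm$. Thus each $\nu_j$ has values in $\Z\cup\{\infty\}$, is nonnegative on $\OO$ and is positive on $\mm$. Let $h\in\OO$ and let $V$ be the subspace with local ring $\OO/(h)$. For $\vv\in\Z^r$ put
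\[
M(\vv)=\{g\in\OO\mid \unu(g)\geq\vv\},\qquad J(\vv)=M(\vv)+(h),\qquad I(\vv)=J(\vv)/(h).
\]
The ideals $I(\vv)$ form the \emph{embedded filtration} of $\OO/(h)$. Since $M(\vv)$ contains $\mm^n$ for $n\geq\max(0,v_1,\ldots,v_r)$, the numbers
\[
\ell_X(\vv)=\dim\OO/M(\vv),\qquad \ell_V(\vv)=\dim\OO/J(\vv)
\]
are finite. The differences $\ell_X(\vv+\one)-\ell_X(\vv)$ and $\ell_V(\vv+\one)-\ell_V(\vv)$ are the coefficients of
\[
L_X(\ut)=\sum_{\vv\in\Z^r}\dim\frac{M(\vv)}{M(\vv+\one)}\,\ut^{\vv}
\qquad\text{and}\qquad
L_V(\ut)=\sum_{\vv\in\Z^r}\dim\frac{I(\vv)}{I(\vv+\one)}\,\ut^{\vv}.
\]

\begin{definition}[\cite{CDK,L}]\label{def}
The \emph{ambient} and the \emph{embedded Poincar\'e series} are
\[
P^{\unu}_X(\ut)=\frac{L_X(\ut)\prod_{j=1}^r(t_j-1)}{t_1\cdots t_r-1},
\qquad
\mathcal{P}^{\unu}_V(\ut)=\frac{L_V(\ut)\prod_{j=1}^r(t_j-1)}{t_1\cdots t_r-1}.
\]
\end{definition}

\noindent As usual, the division takes place in $\Z[[t_1,\ldots,t_r]]$, where the denominator is a unit. The numerators lie in this ring because the coefficients of $L_X$ and $L_V$ do not depend on $v_j$ as long as $v_j<0$, so that the factor $t_j-1$ removes all terms with $v_j<0$.

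\begin{theorem}[Lemahieu]\label{main}
Suppose that the discrete valuations $\nu_1,\ldots,\nu_r$ on the irreducible germ $(X,o)$ are centred at $\mm$. For $h\in\OO$, the subspace $V$ defined by $(h)$ satisfies
\begin{equation}\label{formula}
\mathcal{P}^{\unu}_V(\ut)=(1-\ut^{\qq})\,P^{\unu}_X(\ut),\qquad\text{where }\qq=\unu(h).
\end{equation}
\end{theorem}

\noindent For $h=0$ one reads $\ut^{\qq}$ as $0$ and there is nothing to prove, so from now on $h\neq0$.

\medskip
\noindent\emph{Proof.}\quad
Multiplication by $h$ is an endomorphism of the finite-dimensional vector space $\OO/M(\vv)$. Its cokernel is $\OO/J(\vv)$. Its kernel is $M(\vv-\qq)/M(\vv)$, because $\unu(gh)=\unu(g)+\qq$. Kernel and cokernel have the same dimension, so
\begin{equation}\label{count}
\ell_V(\vv)=\ell_X(\vv)-\ell_X(\vv-\qq)\qquad\text{for all }\vv\in\Z^r.
\end{equation}
Subtracting (\ref{count}) at $\vv$ from (\ref{count}) at $\vv+\one$ gives $L_V=(1-\ut^{\qq})L_X$. Substituting this in Definition \ref{def} gives (\ref{formula}).\hfill$\blacksquare$

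\begin{remark}
The proofs in \cite{L} and \cite{CL} also rest on $\unu(gh)=\unu(g)+\qq$, in the form $(h)\cap M(\vv)=hM(\vv-\qq)$. This amounts to the exact sequence
\[
0\longrightarrow M(\vv-\qq)\stackrel{h}{\longrightarrow}M(\vv)\longrightarrow I(\vv)\longrightarrow0 .
\]
The first two terms have infinite dimension, so both proofs compare the sequences for different indices and pass to quotients before counting. Working in $\OO/M(\vv)$ from the start removes that step.
\end{remark}

\begin{example}
We take the data of \cite[Example 1]{L}: $X=\C^2$, the monomial valuations with $\unu(x)=(2,4)$ and $\unu(y)=(3,3)$, and $h=x^6y^2+y^8$. Then $\qq=(18,24)$. For $\vv=(20,28)$ there are $47$ monomials outside $M(\vv)$, and $M(\vv-\qq)=(x,y^2)$. Multiplication by $h$ on $\OO/M(\vv)$ therefore has rank $2$, its image being spanned by $h$ and $yh$. Hence $\ell_V(\vv)=45$.\hfill$\square$
\end{example}

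\bigskip
\begin{center}
\textsc{2. Embedded filtrations versus Newton filtrations}
\end{center}

Let $X=\C^d$, and let $\tau_1,\ldots,\tau_r$, with $r\geq1$, be the compact facets of the Newton polyhedron of $h$. Let $\nu_j$ be the monomial valuation whose weights are the entries of the primitive inner normal of $\tau_j$. These weights are positive, so Section 1 applies.

The \emph{Newton filtration} of Ebeling and Gusein-Zade \cite{EG} consists of the ideals $\bigcap_j I(v_j\ee_j)$. It coincides with the embedded filtration exactly when
\begin{equation}\label{meet}
I(\vv)\cap I(\ww)=I(\max(\vv,\ww))\qquad\text{for all }\vv,\ww\in\Z^r,
\end{equation}
the maximum being taken componentwise. We first measure the failure of (\ref{meet}). For an ideal $K$ we write $(K:h)=\{g\in\OO\mid gh\in K\}$.

\begin{lemma}\label{defect}
Put $\uu=\max(\vv,\ww)$, $K=M(\vv)+M(\ww)$ and $K'=M(\vv-\qq)+M(\ww-\qq)$. Then $K'\subset(K:h)$ and
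\[
\dim\frac{I(\vv)\cap I(\ww)}{I(\uu)}=\dim\frac{(K:h)}{K'}.
\]
\end{lemma}

\noindent\emph{Proof.}\quad
The inclusion follows from $\unu(gh)=\unu(g)+\qq$. Write $\ell(A)=\dim\OO/A$ for an ideal $A$ of finite codimension, and recall that $\ell(A\cap B)=\ell(A)+\ell(B)-\ell(A+B)$. Apply this to $M(\uu)=M(\vv)\cap M(\ww)$ and to $M(\uu-\qq)=M(\vv-\qq)\cap M(\ww-\qq)$. By (\ref{count}) we get
\[
\ell(J(\uu))=\ell_V(\vv)+\ell_V(\ww)-\ell(K)+\ell(K').
\]
Comparing the kernel and the cokernel of $h$ on $\OO/K$ gives $\ell(K+(h))=\ell(K)-\ell(K:h)$. As $J(\vv)+J(\ww)=K+(h)$, it follows that
\[
\ell(J(\vv)\cap J(\ww))=\ell_V(\vv)+\ell_V(\ww)-\ell(K)+\ell(K:h).
\]
The difference of the two displayed equations is the assertion.\hfill$\blacksquare$

\begin{definition}[\cite{L}]
The Newton polytope $\tau_1\cup\dots\cup\tau_r$ is \emph{bi-stellar} if $\tau_i\cap\tau_j\neq\emptyset$ for all $i$ and $j$.
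\end{definition}

\begin{proposition}[Lemahieu]
Condition (\ref{meet}) holds exactly when the Newton polytope of $h$ is bi-stellar.
\end{proposition}

\noindent The use of minimal monomials below comes from \cite{L}. The reformulation of the bi-stellar property by initial forms for two valuations appears in \cite{H}.

\medskip
\noindent\emph{Proof.}\quad
By Lemma \ref{defect}, Condition (\ref{meet}) says that $(K:h)=K'$ for all $\vv$ and $\ww$. A germ lies in $K$ if and only if each of its monomials lies in $M(\vv)$ or in $M(\ww)$, and similarly for $K'$. Moreover $\tau_i$ meets $\tau_j$ if and only if $h$ has a monomial with $(\nu_i,\nu_j)=(q_i,q_j)$, since a nonempty intersection of facets contains a vertex of the polyhedron.

If $\tau_i\cap\tau_j=\emptyset$, take $\vv=\qq+\ee_i$ and $\ww=\qq+\ee_j$. Then $h\in K$, so $1\in(K:h)$, whereas $K'=\mm$. Thus (\ref{meet}) fails.

Now let the polytope be bi-stellar and let $g\notin K'$. There are indices $i$ and $j$, possibly equal, such that some monomial of $g$ has $\nu_i<v_i-q_i$ and $\nu_j<w_j-q_j$. Give every monomial the bidegree $(\nu_i,\nu_j)$. Among the bidegrees occurring in $g$ we can then choose a componentwise minimal one $(a,b)$ with $a<v_i-q_i$ and $b<w_j-q_j$. All bidegrees in $h$ are at least $(q_i,q_j)$, and this one occurs. Hence the part of $gh$ of bidegree $(a+q_i,b+q_j)$ is the product of two nonzero polynomials: the part of $g$ of bidegree $(a,b)$ and the part of $h$ of bidegree $(q_i,q_j)$. Its monomials lie neither in $M(\vv)$ nor in $M(\ww)$, so $gh\notin K$. Thus $(K:h)=K'$.\hfill$\blacksquare$

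\bigskip
\begin{center}
\textsc{3. Embedded filtrations for valuations with other centres}
\end{center}

We return to an arbitrary irreducible germ. In \cite[Section 5]{L} the formula is also used for valuations that are nonnegative on $\OO$, of which only $\nu_1$ is required to be centred at $\mm$. Definition \ref{def} need not make sense then. However, $M(\vv)/M(\vv+\ee_1)$ is a finitely generated module annihilated by $\mm$. So it has finite dimension, as does its quotient $I(\vv)/I(\vv+\ee_1)$. Following \cite[Section 1, Description 2]{CL}, one extends the definition by
\[
P^{\unu}_X(\ut)=\prod_{j=2}^r(1-t_j^{-1})\sum_{\vv\in\Z^r}\dim\frac{M(\vv)}{M(\vv+\ee_1)}\,\ut^{\vv},
\]
and by the same expression with $I$ in place of $M$ for $\mathcal{P}^{\unu}_V(\ut)$. Since $\OO/M(\vv)$ may now have infinite dimension, we use the kernel computation of \cite{L} for this variant and claim nothing new.

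\begin{proposition}[Lemahieu]
Formula (\ref{formula}) also holds in this setting.
\end{proposition}

\noindent\emph{Proof.}\quad
Consider the sequence
\[
0\longrightarrow\frac{M(\vv-\qq)}{M(\vv-\qq+\ee_1)}\stackrel{h}{\longrightarrow}\frac{M(\vv)}{M(\vv+\ee_1)}\longrightarrow\frac{I(\vv)}{I(\vv+\ee_1)}\longrightarrow0 .
\]
Multiplication by $h$ is well defined and injective because $\unu(gh)=\unu(g)+\qq$. The next map is surjective, and the composite is zero. If $f\in M(\vv)$ maps to zero, then $f-gh\in M(\vv+\ee_1)$ for some $g\in\OO$. Hence $gh\in M(\vv)$ and $g\in M(\vv-\qq)$, so the sequence is exact. Taking dimensions, forming the generating series and multiplying by $\prod_{j=2}^r(1-t_j^{-1})$ gives (\ref{formula}).\hfill$\blacksquare$

\end{document}
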